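\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GU}{U}
\DeclareMathOperator{\PU}{PU}
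\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Crystallographic quotients as Hurwitz spaces and as ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains proved that the quotient of $\C^n$ by an irreducible crystallographic
reflection group is a weighted projective space, and asked for a modular
interpretation of the exceptional quotients and an explanation of their
weights. For thirteen of the fifteen primitive non-real groups, including
the six he treated by direct calculation, we show that the cone over the
quotient is a completed Hurwitz space of factorizations of a Coxeter
element, whose eigenvalues give the weights. Twisting the periods of the
corresponding curves deforms the flat metric to a family of complex
hyperbolic cone metrics. For $ST_{29}$, $ST_{31}$, $ST_{33}$ and $ST_{34}$,
we deduce that the complement of the discriminant is also an arrangement
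complement in an arithmetic ball quotient.
\end{abstract}

\tableofcontents

\section{Introduction}

When an irreducible finite reflection group of rank $n$ is generated by $n$
reflections, its orbit space carries much more structure than the theorem
of Shephard and Todd \cite{ST} suggests. It is a Hurwitz space, classifying
factorizations of a Coxeter element into reflections; this is due to
Lyashko and Looijenga \cite{Loo74} in the simply laced case and to Bessis
\cite{Bessis} in general. The degrees of the invariants can be read off
from the eigenvalues of that element \cite{Springer}. Finally, Couwenberg,
Heckman and Looijenga \cite{CHL}, extending the work of Deligne and Mostow
\cite{DM}, showed that one can vary the cone angle along the discriminant
until the projectivized orbit space becomes complex hyperbolic, and that
for certain angles one obtains a ball quotient.

For a {\em crystallographic} reflection group $\Gamma$, the quotient
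$\C^n/\Gamma$ is the quotient $A/G$ of an abelian variety by a finite
group. Bernstein and Schwarzman \cite{BS} conjectured that it is a weighted
projective space when $\Gamma$ is irreducible. After earlier work on Weyl
groups \cite{Loo76,BS} and on some groups of small rank (e.g.,
\cite{KRR,MM}), this was proved by Rains \cite{Rains}. He recognized many
of the quotients as moduli spaces of del Pezzo surfaces with extra
structure; several groups also occur as monodromy groups of symmetric
singularities \cite{GM,GK}. Six complex groups, with linear parts
$ST_{12}$, $ST_{24}$, $ST_{29}$, $ST_{31}$, $ST_{33}$ and $ST_{34}$, were
left to direct calculation. Rains asked whether these quotients, and in
particular $E^6/ST_{34}\cong\P^{[1,3,4,6,7,9,12]}$, are moduli spaces in a
natural way. He also asked what plays the role of the affine Dynkin labels
that give the weights in the real case.

We answer both questions over $\C$, by showing that all three of the above
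features of finite groups have crystallographic counterparts. The starting
point is a numerical coincidence. For $ST_{34}$, the discriminant has
degree $84=7\cdot 12$, which is $n+1$ times the largest weight $h$. We call
groups with this property {\em balanced}. Every primitive non-real
crystallographic group is balanced, with the exception of two groups that
are handled conceptually in \cite[\S5]{Rains}.

Our first main result (Theorem \ref{thm:hurwitz}) is that a balanced group
has a Coxeter element $c$, lying in a central extension of $\Gamma$, and
that the cone over $A/G$ is a completion of the Hurwitz space of
factorizations of $c$ into $n+1$ reflections. The identification is an
Abel--Jacobi map. The linear part of $c$ has order $h$, and its exponents
are the remaining weights. This resembles the theory of elliptic Weyl
groups \cite{Saito,HR,BW}, except that here there are only finitely many
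factorizations, and we count them. We also give a formula of Shephard--Todd
type (Proposition \ref{prop:weights}) that determines the weights for every
irreducible group, balanced or not.

Our second main result (Theorem \ref{thm:deform}) is that the flat orbifold
structure of a balanced quotient deforms to a one-parameter family of
complex hyperbolic cone structures. The third (Theorem \ref{thm:ball}) is
that for $ST_{29}$, $ST_{31}$, $ST_{33}$ and $ST_{34}$, one member of the
family is a ball quotient, of dimension $4$, $4$, $5$ and $6$ respectively.
The same affine variety is thus uniformized both by an arrangement
complement in $\C^n$ and by an arrangement complement in the ball. The
closest precedent is the work of Deraux \cite{Deraux} on the surface
associated to $ST_{12}$, where Chern numbers are used to produce ball
quotients at four particular angles. An extension of \cite{CHL} to toric
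arrangements was given by Shen \cite{Shen}.

The proofs are based on the lines in the cone along which only the
invariant of highest degree varies. Such a line lifts to a curve in $A$,
and since maps from a curve to an abelian variety are rigid, the line is
determined by its monodromy. The balanced condition turns out to say that a
certain Hodge number vanishes, and this lets us construct a line from {\em
any} monodromy. The hyperbolic structures then come from multiplying the
differential of the Abel--Jacobi map by $x^{-\kappa}$. This operation is
Katz's middle convolution \cite{Katz}; it appears for finite reflection
groups in the work of Kato, Mano and Sekiguchi \cite{KMS}.

Several things are not done here. We take Rains's theorem as an input, and
we check the balanced condition against his tables; a direct reason for it
would be welcome. We say nothing about finite characteristic or
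quaternionic groups. Finally, the lattices we obtain are arithmetic.
Deraux's lattices include non-arithmetic ones, and it would be very
interesting to find such examples in dimension at least $4$, but the
evident candidates in our families fail the integrality condition on cone
angles (see the last remark of Section \ref{sec:ball}).

The paper is organized as follows. Section \ref{sec:balanced} defines
balanced groups, states the main theorems, and proves the general formula
for the weights. Section \ref{sec:hurwitz} constructs the Coxeter element
and identifies the cone with a Hurwitz space. Section \ref{sec:periods}
studies the twisted periods, and Section \ref{sec:ball} analyzes them along
the deeper strata of the discriminant in order to obtain the ball
quotients.

{\bf Notation}. We write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. As in
\cite{Rains}, $ST_k$ is the $k$-th group of Shephard and Todd, $\Lin$
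denotes the linear part of an affine map, and $\P^{[d_0,\dots,d_n]}$ is a
weighted projective space. Loops are composed in the order that makes
analytic continuation a homomorphism.

\section{Balanced groups}\label{sec:balanced}

\subsection{The cone and its discriminant}

Let $V=\C^n$ with $n\ge 2$, and let $\Gamma$ be an irreducible
crystallographic reflection group: a discrete cocompact group of affine
unitary transformations of $V$, generated by reflections, with irreducible
linear part. These were classified by Popov \cite{Popov}. Let $\Lambda$ be
the subgroup of translations, and put $A=V/\Lambda$, $G=\Gamma/\Lambda$ and
$X=A/G$. We use the following result.

\begin{thm}[{\cite[\S2.1]{Rains}}]
  There is an ample $G$-equivariant line bundle $\sL$ on $A$ such that
  $\bigoplus_{d\ge0}H^0(A;\sL^d)^G$ is a polynomial ring
  $\C[f_0,\dots,f_n]$ on homogeneous generators.
\end{thm}

The degrees $d_0\le\dots\le d_n$ of the generators are the {\em weights}.
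They have no common factor, and we put $h=d_n$. Let $M=\C^{n+1}$ have
coordinates $f_0,\dots,f_n$, with $\lambda\in\C^*$ multiplying $f_i$ by
$\lambda^{d_i}$; we write this action as $\lambda\cdot m$. If $T$ is the
complement of the zero section in $\sL^{-1}$, then we have a
$\C^*$-equivariant quotient map
\[
  q:T\to T/G=M\setminus 0 .
\]
Since $M$ is smooth, the stabilizer $G_t$ of any $t\in T$ is generated by
reflections. If $t$ lies over $a\in A$, then $G_a/G_t$ is isomorphic to the
stabilizer of $q(t)$ in $\C^*$.

The {\em discriminant} $\Delta=\prod_j\Delta_j$ is a reduced equation for
the branch divisor of $q$, written as a product of irreducible factors. Let
$e_j$ be the ramification index over $\Delta_j$, and let
$M^\circ=\{\Delta\ne0\}$. There is a nowhere vanishing $\C^*$-invariant
form of top degree on $T$, and the Jacobian of $q$ with respect to this
form has degree $\sum_i d_i$. Therefore
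\begin{equation}\label{eq:jac}
  \sum_j(1-1/e_j)\deg\Delta_j=\sum_{0\le i\le n}d_i .
\end{equation}

Let $\tilde T\cong\C\times V$ be the universal cover of $T$, and let
$\tilde\Gamma$ be the group of all lifts of elements of $G$, so that
$\tilde T/\tilde\Gamma=M\setminus0$. The action of $\ee(\sigma)$ on $T$
lifts to a free action $\tau_\sigma$ of $\sigma\in\C$ on $\tilde T$, which
commutes with $\tilde\Gamma$ and has quotient $V$. The group $\tilde\Gamma$
is a central extension of $\Gamma$ by $\{\tau_k:k\in\Z\}$. A {\em
distinguished reflection} is an element of $\tilde\Gamma$ that is the
monodromy of a meridian around the discriminant. It maps to a reflection
$r\in\Gamma$. Having finite order, it fixes every point of $\tilde T$ over
the mirror of $r$, and it is the only lift of $r$ with a fixed point.

We say that $\Gamma$ is {\em balanced} if $\sL$ can be chosen so that any
$n$ of the weights are coprime, $d_{n-1}<h$, and
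\[
  \deg\Delta=(n+1)h .
\]
The first condition says that $\C^*$ acts freely on $M$ in codimension $1$.
It implies that the ramification divisor of $\tilde T\to M$ is the preimage
of the union of {\em all} mirrors of $\Gamma$. Thus if $V^\circ$ is the
complement of the mirrors, then
\[
  X^\circ:=V^\circ/\Gamma=M^\circ/\C^* .
\]

There are fifteen groups $\Gamma$ with primitive non-real linear part, and
\cite[\S4.2]{Rains} lists their weights and ramification divisors. When all
$e_j$ are equal, $\deg\Delta$ is determined by \eqref{eq:jac}; in the other
cases we take it from the same list. The thirteen groups in Table
\ref{tab:balanced} turn out to be balanced. An asterisk indicates that
$\Gamma$ is the nonsplit extension of $G$. The last two columns are
explained in the next subsection.

\begin{table}[H]\begin{center}
  \begin{tabular}{|c|l|c|c|r|c|}
    \hline
    $\Lin(G)$ & $d_0,\dots,d_n$ & $e_j$ & $\deg\Delta$ & factorizations & $\kappa_0$\\
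    \hline
    $ST_{12}^*$ & $1,3,8$ & $2$ & $24$ & $128$ & $1/2$\\
    $ST_{24}$ & $1,2,4,7$ & $2$ & $28$ & $1029$ & $3/7$\\
    $ST_{29}$ & $1,2,4,5,8$ & $2$ & $40$ & $12288$ & $3/8$\\
    $ST_{31}^*$ & $1,4,5,8,12$ & $2$ & $60$ & $15552$ & $1/3$\\
    $ST_{33}$ & $1,1,3,3,4,6$ & $2$ & $36$ & $155520$ & $1/3$\\
    $ST_{34}$ & $1,3,4,6,7,9,12$ & $2$ & $84$ & $3317760$ & $1/4$\\
    \hline
    $ST_4$ & $1,1,2$ & $3$ & $6$ & $24$ & $1/3$\\
    $ST_5$ & $1,2,3$ & $3,3$ & $9$ & $27$ & $1/3$\\
    $ST_8$ & $1,2,3$ & $2,4$ & $9$ & $27$ & $1/4$\\
    $ST_{25}$ & $1,2,2,3$ & $3$ & $12$ & $162$ & $1/3$\\
    $ST_{26}$ & $1,2,3,4$ & $2,3$ & $16$ & $256$ & $1/4$\\
    $ST_{26}$ & $1,3,4,6$ & $2,3$ & $24$ & $432$ & $1/3$\\
    $ST_{32}$ & $2,3,4,5,6$ & $3$ & $30$ & $1296$ & $1/6$\\
    \hline
  \end{tabular}
  \caption{The balanced primitive groups.}\label{tab:balanced}
\end{center}\end{table}

\begin{rem}
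  In the lower part of the table, the weights are proportional to the
  degrees of the finite groups $G(3,3,3)$, $B_3$, $D_4$, $B_4$, $F_4$ and
  $A_5$, and these cases should be compared with the parabolic structures
  of \cite{CHL}. Our interest is mainly in the upper part. The two missing
  groups are the split extensions of $ST_{12}$ and $ST_{31}$. They satisfy
  $\deg\Delta=(n+2)h$, as do the real groups $E_6$, $E_7$ and $E_8$.
\end{rem}

\subsection{Statement of the main theorems}

Let $\Gamma$ be balanced. By a {\em factorization} of $c\in\tilde\Gamma$ we
mean a sequence $(r_0,\dots,r_n)$ of distinguished reflections with
$r_0\cdots r_n=c$ and
\begin{equation}\label{eq:orders}
  \sum_{0\le i\le n}\bigl(1-1/\ord(r_i)\bigr)=\frac1h\sum_{0\le i\le n}d_i .
\end{equation}
By \eqref{eq:jac}, this last condition is automatic if all $e_j$ are equal.

Let $\sH_c$ be the set of pairs $(U,\rho)$, where $U\subset\C$ has $n+1$
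elements and
\[
  \rho:\pi_1(\C\setminus U,+\infty)\to\tilde\Gamma
\]
sends a standard system of meridians to a factorization of $c$. Here the
base point is far out on the positive real axis, and the product of a
standard system is the large positively oriented circle. This {\em Hurwitz
space} is a covering space of the configuration space of $n+1$ points in
$\C$. Its fiber is the set of factorizations, with the usual Hurwitz action
of the braid group.

\begin{thm}\label{thm:hurwitz}
  Let $\Gamma$ be balanced. There is an element $c\in\tilde\Gamma$ with the
  following properties.
  \begin{itemize}
  \item[(a)] The eigenvalues of $\Lin(c)$ are $\ee(-d_i/h)$ for $0\le i<n$.
  \item[(b)] For each $(U,\rho)\in\sH_c$, there is a unique multivalued
    holomorphic map $\phi:\C\setminus U\to V$ that has monodromy $\rho$ and
    has limits at the points of $U\cup\{\infty\}$.
  \item[(c)] There is an isomorphism from $\sH_c$ to a dense Zariski open
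    subset $M^{\reg}\subset M$, whose composition with the projection to
    $V/\Gamma$ is $(U,\rho)\mapsto\phi(0)$. It identifies $M$ with the
    normalization of $\Sym^{n+1}(\C)$ in $\sH_c$.
  \item[(d)] The element $c$ has exactly $(n+1)!\,h^{n+1}/d_0\cdots d_n$
    factorizations. They form a single orbit under the braid group, and
    each of them generates $\tilde\Gamma$.
  \end{itemize}
\end{thm}

Reducing $\rho$ to $G$ gives a Galois cover of $\P^1$, and $\phi$ is an
equivariant map from that curve to $A$. Thus $A/G$ is a compactified moduli
space of such covers, with two marked points $0$ and $\infty$ on the base.

Now put $\kappa_0=\min(1-d_{n-1}/h,\ \min_j 1/e_j)$.

\begin{thm}\label{thm:deform}
  Let $\Gamma$ be balanced, and let $0<\kappa<\kappa_0$. Then there are a
  Hermitian space $H$ of signature $(1,n)$ and a multivalued local
  biholomorphism $\Pi:M^\circ\to H$ with monodromy in $\GU(H)$. It is
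  homogeneous of degree $-\kappa h$, and its values are positive vectors.
  Near a general point of $\{\Delta_j=0\}$, there are coordinates
  $s,F_1,\dots,F_n$ on $M$ and linear coordinates on $H$ in which the
  discriminant is $s=0$ and
  \begin{equation}\label{eq:local}
    \Pi=(s^{1/e_j-\kappa},F_1,\dots,F_n),
  \end{equation}
  with the limit at $s=0$ still positive.
\end{thm}

The positive lines in $H$ form a ball $\B^n$, and the projectivization
$\P\Pi$ is a multivalued local biholomorphism $V^\circ\to\B^n$. It gives
$X^\circ$ a complex hyperbolic orbifold metric, with cone angle
$2\pi(1/e_j-\kappa)$ along the $j$-th component of the discriminant.

\begin{thm}\label{thm:ball}
  Let $\Gamma$ be $ST_{29}$ or $ST_{31}^*$ and $\kappa=1/4$, or let
  $\Gamma$ be $ST_{33}$ or $ST_{34}$ and $\kappa=1/6$. Then the projective
  monodromy group $\Gamma_\kappa\subset\PU(H)$ is an arithmetic lattice,
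  generated by $n+1$ reflections of order $4$ in the first case and of
  order $3$ in the second. There is a locally finite
  $\Gamma_\kappa$-invariant union $\mathcal A$ of hyperplanes in $\B^n$
  such that $\P\Pi$ induces an isomorphism of varieties
  \[
    V^\circ/\Gamma\cong(\B^n\setminus\mathcal A)/\Gamma_\kappa .
  \]
\end{thm}

\subsection{A formula for the weights}

Before turning to the proofs, we record a description of the weights that
does not require $\Gamma$ to be balanced. It is the analogue of the formula
of Shephard and Todd for $\sum_g t^{\rk(g-1)}$. For $g\in G$, let
$A_g\subset A$ be the union of those components of the fixed locus of $g$
over which $g$ acts trivially on $\sL$, and let $\theta=c_1(\sL)$.

\begin{prop}\label{prop:weights}
  For any irreducible crystallographic reflection group,
  \[
    \prod_{0\le i\le n}(1+d_it)\int_A\theta^n
    =|G|\,t^{n+1}+\sum_{g\in G}t^{k(g)}\int_{A_g}\theta^{n-k(g)},
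    \qquad k(g):=\rk(\Lin(g)-1).
  \]
\end{prop}

\begin{proof}
  The coefficient of $t^{n+1}$ expresses the fact that
  $A\to\P^{[d_0,\dots,d_n]}$ has degree $|G|$. For the other coefficients,
  let $N$ be a common multiple of the weights, and put
  $\eta=N\theta/(1+N\theta)$. Let $X_l$ be the intersection of $l$ general
  hypersurfaces of degree $N$ in the stack $[(M\setminus0)/\C^*]$, and let
  $A_l$ be its preimage in $A$. By Bertini's theorem, $X_l$ is smooth and
  $A_l$ is transverse to every $A_g$. The orbifold Gauss--Bonnet theorem
  \cite{Satake} and the Euler sequence give
  \[
    |G|\,\chi^{\mathrm{orb}}(X_l)=\int_A\eta^l\prod_i(1+d_i\theta).
  \]
  On the other hand, the image of $a\in A$ has $|G|/|G_a|$ preimages and
  isotropy group of order $|G_a|/|G_t|$, where $t\in T$ lies over $a$. Thus
  $|G|\,\chi^{\mathrm{orb}}(X_l)$ is the integral of $|G_t|$ over $A_l$
  with respect to the Euler characteristic. Since $A_g$ has trivial tangent
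  bundle, this equals
  \[
    \sum_g\chi(A_l\cap A_g)=\sum_g\int_{A_g}\eta^l .
  \]
  The powers of $\eta$ span $\Q[\theta]/(\theta^{n+1})$, so we may replace
  $\eta^l$ by $\theta^{n-k}$ in the resulting identity. This gives the
  coefficient of $t^k$.
\end{proof}

\section{The cone as a Hurwitz space}\label{sec:hurwitz}

From now on, $\Gamma$ is balanced.

\subsection{Two standard facts}

Let $\bW$ be a unitary local system of rank $n$ on the complement of a
finite set $S\subset\P^1$, with no nonzero global sections. We regard its
holomorphic sections as multivalued vector-valued functions transforming by
the monodromy. If $j$ is the inclusion in $\P^1$, then
$H(\bW):=H^1(\P^1;j_*\bW)$ is the subspace of $H^1(\P^1\setminus S;\bW)$
consisting of classes that vanish on small circles around $S$. Write the
eigenvalues of the local monodromy $g_s$ at $s\in S$ as $\ee(\nu_{s,i})$
with $0<\nu_{s,i}\le1$. In a local coordinate $w$ at $s$, a $\bW$-valued
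holomorphic $1$-form is square integrable iff its eigencomponents are
holomorphic multiples of $w^{\nu_{s,i}-1}dw$.

\begin{lem}[{see \cite{Zucker,Timm}}]\label{lem:hodge}
  The cup product induces a nondegenerate Hermitian form on $H(\bW)$. The
  space $H^{1,0}(\bW)$ of square integrable holomorphic forms embeds in
  $H(\bW)$ as a maximal positive definite subspace, and
  \[
    \dim H(\bW)=\sum_{s\in S}\rk(g_s-1)-2n,\qquad
    \dim H^{1,0}(\bW)=\sum_{s,i}(1-\nu_{s,i})-n .
  \]
\end{lem}

The second formula is that of Chevalley and Weil. We also need the easy
half of the theorem of Zariski and van Kampen.

\begin{lem}\label{lem:vk}
  Let $Y\times D$ be either $\C^n\times\C$ or the product of a polydisc and
  a disc. Let $F(y,z)$ be a reduced monic polynomial in $z$ with
  coefficients holomorphic on $Y$. In the second case, assume that its
  roots remain in a compact subset of $D$. If $F(y,\cdot)$ has distinct
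  roots, then the meridians in the fiber over $y$ generate the fundamental
  group of $\{F\ne0\}$.
\end{lem}

\begin{proof}
  Over the locus in $Y$ where the roots are distinct, $\{F\ne0\}$ is a
  fiber bundle, and the fundamental group of this bundle surjects onto that
  of $\{F\neq0\}$. The bundle has a section that extends continuously to
  the contractible space $Y$ without meeting $F=0$.
\end{proof}

\subsection{Vertical lines}

Let $p=(0,\dots,0,1)\in M$. For $m\in M$, consider the line
$\gamma_m(x)=m+xp$, and let $U(m)$ be the set of roots of
$\Delta(\gamma_m(x))$. If $m$ is not on the axis $\C p$, then $\gamma_m$
induces a nonconstant morphism $\P^1\to X$ sending $\infty$ to the image of
$p$.

\begin{prop}\label{prop:LL}
  Up to a constant factor, $\Delta$ is monic of degree $n+1$ in $f_n$. The
  resulting map $U:M\to\Sym^{n+1}(\C)$ is finite of degree
  $(n+1)!\,h^{n+1}/d_0\cdots d_n$.
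\end{prop}

\begin{proof}
  Suppose that $m\notin\C p$ and that $U(m)$ is finite. Let $C$ be a
  component of the normalization of $\P^1\times_XA$. This is a cover of
  $\P^1$ of degree at most $|G|$, unramified outside $U(m)\cup\{\infty\}$,
  with a nonconstant map to $A$. For a given branch locus there are
  finitely many such covers. A morphism $C\to A$ is determined by the image
  of one point and by a homomorphism from the Jacobian of $C$, so there are
  only countably many that send a point over $\infty$ into the fiber over
  the image of $p$. Moreover, the morphism $\P^1\to X$ determines $m$ up to
  the action of the $h$-th roots of unity. Indeed, if
  $\gamma_{m'}(x)=\lambda(x)\cdot\gamma_m(x)$, then $\lambda$ takes
  finitely many values, because some $f_i$ with $i<n$ is a nonzero constant
  along $\gamma_m$; a value taken infinitely often satisfies $\lambda^h=1$
  and $m'=\lambda\cdot m$.

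  Thus only countably many such $m$ have a given set $U(m)$. Since $M$ has
  dimension $n+1$, the degree of $\Delta$ in $f_n$ is at least $n+1$. As
  $\deg\Delta=(n+1)h$, it is exactly $n+1$, and the leading coefficient is
  constant.

  The map $U$ is given by polynomials of degrees $h,2h,\dots,(n+1)h$, so it
  remains to show that $U(m)=\{0\}$ implies $m=0$. This is clear on the
  axis. Off the axis, $C$ would be branched over at most two points, and
  would then be a rational curve with a nonconstant map to $A$.
\end{proof}

Let $M^{\reg}$ be the open set on which $U(m)$ has $n+1$ elements. It is
invariant under translation by multiples of $p$, and meets every component
of the discriminant.

\subsection{The Coxeter element}

Let $M^+\subset M^\circ$ be the set of $m$ such that every element of
$U(m)$ has negative real part. It is defined by a continuous lower bound on
the real part of $f_n$ in terms of $f_0,\dots,f_{n-1}$, so it is
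contractible. It contains $p$ and is preserved by the positive reals in
$\C^*$. Fix a lift $M^+\to\tilde T$, and let $\tilde p$ be the image of
$p$. Since $\ee(1/h)$ fixes $p$, there is a unique $c\in\tilde\Gamma$ with
\[
  c\,\tilde p=\tau_{1/h}\,\tilde p .
\]
This is our Coxeter element. The map $c^{-1}\tau_{1/h}$ fixes $\tilde p$,
and its eigenvalues there are the eigenvalues $\ee(d_i/h)$ of $\ee(1/h)$ on
$M$. It acts trivially on the $\tau$-orbit of $\tilde p$, and acts as
$c^{-1}$ on the quotient $V$. This proves Theorem \ref{thm:hurwitz}(a). In
particular, $c$ has a unique fixed point in $V$, namely the image of
$\tilde p$.

For any $m$ and all large real $x$, the point $\gamma_m(x)$ lies in $M^+$.
We thus obtain a multivalued lift $\tilde\gamma_m:\C\setminus U(m)\to\tilde
T$ with a preferred branch at $+\infty$. Let $\rho_m$ be its monodromy, and
let $\phi_m$ be its projection to $V$. Since $x^{-1/h}\cdot\gamma_m(x)$
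tends to $p$, the lift is characterized by
\begin{equation}\label{eq:asymp}
  \tau_{-\ell(x)/h}\,\tilde\gamma_m(x)\longrightarrow\tilde p,
  \qquad \ell(x):=\frac{\log x}{2\pi\sqrt{-1}},
\end{equation}
as $x\to\infty$ with bounded argument. It follows that $\rho_m$ sends the
large circle to $c$. If $m\notin\C p$, then $\tilde\gamma_m$ has limits at
the points of $U(m)$, and $\phi_m$ also has a limit at $\infty$.

If $m\in M^{\reg}$, then the line is transverse to the discriminant, so
meridians map to distinguished reflections. Each $\Delta_j$ is monic in
$f_n$, and hence accounts for $\deg\Delta_j/h$ of the roots. Thus
\eqref{eq:orders} follows from \eqref{eq:jac}, and we have a map
\begin{equation}\label{eq:map}
  M^{\reg}\to\sH_c,\qquad m\mapsto(U(m),\rho_m).
\end{equation}
It is continuous and lies over the morphism $U$, so it is holomorphic. By
Lemma \ref{lem:vk}, each of these $\rho_m$ is surjective.

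\subsection{Recovering a line from its monodromy}

Fix $(U,\rho)\in\sH_c$, and let $\bV$ be the unitary local system given by
the linear part of $\rho$. It has no global sections, since $\Lin(c)$ has
no fixed vector.

\begin{lem}\label{lem:type}
  We have $H(\bV)=H^{1,0}(\bV)$, and this space has dimension $1$.
\end{lem}

\begin{proof}
  Lemma \ref{lem:hodge} gives $\dim H(\bV)=(n+1)+n-2n=1$. The local
  monodromy at $\infty$ is $\Lin(c)^{-1}$, with exponents $d_i/h$ for
  $i<n$. Using \eqref{eq:orders}, we find
  \[
    \dim H^{1,0}(\bV)=\sum_{i\le n}\frac{d_i}h+\sum_{i<n}\Bigl(1-\frac{d_i}h\Bigr)-n
    =\frac{d_n}h=1 .\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
  The translation part of $\rho$ is a cocycle with values in $\bV$. Every
  local monodromy has a fixed point in $V$, so the class of the cocycle
  lies in $H(\bV)$. By Lemma \ref{lem:type}, it is represented by a unique
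  square integrable holomorphic form. After adding a constant, which is
  unique because $\bV$ has no global sections, a primitive $\phi$ of this
  form has monodromy $\rho$. An equivariant holomorphic map has limits at
  the punctures iff its differential is square integrable, and (b) follows.

  We next show that \eqref{eq:map} is surjective. Let $C\to\P^1$ be the
  Galois cover defined by the image $G'$ of $\rho$ in $G$, and let
  $C_0\subset C$ be the preimage of $\C$. The map $\phi$ induces a
  $G'$-equivariant morphism $C\to A$, along which we may pull back the
  torsor $T$. The limit of $\phi$ at a point of $U$ lies on the mirror of
  the corresponding reflection, and a distinguished reflection acts
  trivially on the fibers of $\tilde T$ over its mirror. The inertia groups
  of $C_0\to\C$ therefore act trivially on the fibers of the pulled back
  torsor, which consequently descends to an algebraic $\C^*$-torsor on the
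  affine line. That torsor is trivial. A section gives an equivariant
  morphism $C_0\to T$ lifting $\phi$, and thus a polynomial map
  $\gamma:\C\to M$.

  Lift this further to a multivalued map $\tilde\gamma$ to $\tilde T$,
  lying over $\phi$. Its monodromy agrees with $\rho$ after projection to
  $\Gamma$. The monodromy around a point of $U$ fixes the limit of
  $\tilde\gamma$ at that point, and a reflection has only one lift with a
  fixed point. So the monodromy of $\tilde\gamma$ is exactly $\rho$.

  Our section is meromorphic at the points of $C$ over $\infty$. Hence
  there is a rational number $\beta$ such that
  $\tau_{-\beta\ell(x)}\tilde\gamma(x)$ has a limit $\tilde t\in\tilde T$
  as $x\to\infty$ with bounded argument. Continuation around the large
  circle gives $c\,\tilde t=\tau_\beta\tilde t$. Thus $\tilde t$ lies over
  the unique fixed point of $c$ in $V$, so that
  $\tilde t=\tau_\sigma\tilde p$ for some $\sigma$, and then $\beta=1/h$.
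  Replacing $\tilde\gamma$ by $\tau_{-\sigma}\tilde\gamma$, we may assume
  $\tilde t=\tilde p$. We then have
  \[
    f_i(\gamma(x))=o(|x|^{d_i/h})\quad(i<n),\qquad f_n(\gamma(x))\sim x .
  \]
  These functions are polynomials, so $\gamma=\gamma_m$ with $m=\gamma(0)$.
  The limit of $\tilde\gamma$ at $u\in U$ has nontrivial stabilizer, so
  $u\in U(m)$. Since $|U|=n+1$, we get $U=U(m)$ and $m\in M^{\reg}$.
  Finally, $\tilde\gamma=\tilde\gamma_m$ by \eqref{eq:asymp}, so
  $\rho=\rho_m$.

  For injectivity, suppose that $m$ and $m'$ have the same image. Then
  $\phi_m=\phi_{m'}$ by (b), so that
  $\tilde\gamma_{m'}(x)=\tau_{\sigma(x)}\tilde\gamma_m(x)$ for a
  holomorphic function $\sigma$. This function is single-valued, is bounded
  near $U(m)$, and tends to $0$ at $\infty$ by \eqref{eq:asymp}. It
  therefore vanishes, and $m=m'$.

  Thus \eqref{eq:map} is a holomorphic bijection of manifolds, and so an
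  isomorphism. The image of $m=\gamma_m(0)$ in $V/\Gamma$ is $\phi_m(0)$.
  Since $M$ is normal and finite over $\Sym^{n+1}(\C)$, we obtain (c). For
  (d), the number of factorizations is the degree computed in Proposition
  \ref{prop:LL}, and they form one orbit because $M^{\reg}$ is connected.
  We have already seen that $\rho_m$ is surjective.
\end{proof}

\begin{eg}
  For $ST_{24}\cong\pm\PSL_2(\F_7)$, the linear part of $c$ has order $7$,
  and the weights $1,2,4$ are the familiar exponents of such an element in
  Klein's representation. The theorem gives $1029$ factorizations. For
  comparison, Frobenius's formula shows that an element of order $7$ in
  $\PSL_2(\F_7)$ is a product of four involutions in
  \[
    \frac{21^4}{168}\Bigl(1-\frac1{27}-\frac{16}{216}\Bigr)=1029
  \]
  ways.
\end{eg}

\subsection{Multiple roots}

For $m\notin\C p$, let $\bV_m$ be the local system given by the linear part
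of $\rho_m$, and put $\omega_m=d\phi_m$. This is a nonzero element of
$H^{1,0}(\bV_m)$.

\begin{lem}\label{lem:rank}
  Let $m\notin\C p$, and let $u\in U(m)$ be a root of multiplicity $k_u$.
  Then the local monodromy $g_u$ of $\bV_m$ satisfies $\rk(g_u-1)=k_u$.
\end{lem}

\begin{proof}
  Perturbing $m$ shows that $g_u$ is a product of $k_u$ reflections, so
  $\rk(g_u-1)\le k_u$. On the other hand, $H(\bV_m)\ne0$, so Lemma
  \ref{lem:hodge} gives $\sum_u\rk(g_u-1)\ge n+1=\sum_uk_u$.
\end{proof}

\begin{cor}\label{cor:wellgen}
  For every $t\in T$, the stabilizer $G_t$ is generated by at most $n$
  reflections.
\end{cor}

\begin{proof}
  We may assume that $m=q(t)$ lies on the discriminant. Then $m\notin\C p$,
  and $0$ is a root of multiplicity $k=\rk(g_0-1)\le n$. Near $m$, the
  discriminant is defined by a Weierstrass polynomial of degree $k$ in
  $f_n$. By Lemma \ref{lem:vk}, the local fundamental group of its
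  complement is generated by $k$ meridians, and this group surjects onto
  $G_t$.
\end{proof}

\section{Twisted periods}\label{sec:periods}

\subsection{The period map}

Fix $0<\kappa<\kappa_0$. For $m\in M^\circ\setminus\C p$ we have $0\notin
U(m)$, and we let $\bW_m$ be the tensor product of $\bV_m$ with the rank
$1$ local system having the monodromy of $x^{-\kappa}$. Its exponents at
$0$ are all equal to $1-\kappa$, and its exponents at $\infty$ are
$d_i/h+\kappa<1$ for $i<n$. By Lemmas \ref{lem:hodge} and \ref{lem:rank},
$\dim H(\bW_m)=n+1$. The twist does not change the sum of the $1-\nu_{s,i}$,
so for $m\in M^{\reg}$ we have $\dim H^{1,0}(\bW_m)=1$, and the Hermitian
form has signature $(1,n)$. Define
\[
  \Pi(m):=[x^{-\kappa}\omega_m]\in H^{1,0}(\bW_m)\subset H(\bW_m).
\]
This is a positive vector.

\begin{lem}
  The spaces $H(\bW_m)$ form a local system of Hermitian spaces, and $\Pi$
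  is a holomorphic section. Both extend to $M^\circ$.
\end{lem}

\begin{proof}
  Given $m_0\in M^\circ\setminus\C p$, choose small disjoint discs around
  the points of $U(m_0)\cup\{0,\infty\}$, and let $\Sigma$ be their
  complement. For $m$ near $m_0$, the restriction of $\bW_m$ to $\Sigma$ is
  independent of $m$, and $x^{-\kappa}\omega_m|_\Sigma$ depends
  holomorphically on $m$.

  Let $D$ be the disc around a root of multiplicity $k$. By Lemma
  \ref{lem:rank} applied to $m$, the sheaf $j_*\bW_m$ has Euler
  characteristic $n-k$ on $D$, and thus has at least $n-k$ independent
  sections there. By the same lemma applied to $m_0$, it has exactly $n-k$
  independent sections on $\partial D$. Therefore
  \[
    H^0(D;j_*\bW_m)=H^0(\partial D;\bW_m),\qquad H^1(D;j_*\bW_m)=0 .
  \]
  The same holds trivially for the discs around $0$ and $\infty$. The
  Mayer--Vietoris sequence now identifies $H(\bW_m)$, together with its cup
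  product, with the kernel of $H^1(\Sigma;\bW_m)\to
  H^1(\partial\Sigma;\bW_m)$. This is independent of $m$, which proves the
  first claim. The second follows because $\C p$ has codimension $n\ge2$.
\end{proof}

We may thus regard $\Pi$ as a multivalued map from $M^\circ$ to a fixed
Hermitian space $H$. We have $\phi_{\lambda\cdot m}(\lambda^hx)=\phi_m(x)$
for $\lambda$ near $1$, and hence
\begin{equation}\label{eq:homog}
  \Pi(\lambda\cdot m)=\lambda^{-\kappa h}\,\Pi(m).
\end{equation}

We will need the local form of $\phi_m$ for $m\in M^{\reg}$. Near a root
$u$ with monodromy of order $e$, transversality shows that the component of
$\phi_m$ normal to the mirror is $(x-u)^{1/e}$ times a unit, while the
components along the mirror are holomorphic. Near $\infty$, taking the
fixed point of $c$ as origin, the eigencomponents of $\phi_m$ are
$x^{-d_i/h}$ times holomorphic functions of $1/x$. All of these expansions
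depend holomorphically on $m$.

\subsection{The Jacobian}

\begin{lem}\label{lem:torelli}
  The differential of $\Pi$ is injective at every point $m\in M^{\reg}\cap
  M^\circ$.
\end{lem}

\begin{proof}
  Let $\dot m$ be a tangent vector at $m$, and let $\chi$ be the
  corresponding derivative of $\phi_m(x)$ at fixed $x$. Since the affine
  monodromy of $\phi_m$ is constant, $\chi$ is a holomorphic section of
  $\bV_m$. At a root $u$, its normal component is a holomorphic multiple of
  $(x-u)^{1/e-1}$, with leading coefficient a nonzero multiple of $\dot u$.
  The roots are local coordinates on $M^{\reg}$ by Theorem
  \ref{thm:hurwitz}, so it suffices to show that $d\Pi(\dot m)=0$ implies
  $\chi=0$.

  If $d\Pi(\dot m)=0$, then $x^{-\kappa}d\chi=d(x^{-\kappa}\xi)$ for a
  holomorphic section $\xi$ of $\bV_m$ on $\C^*\setminus U(m)$. That is,
  \[
    d\chi=d\xi-\kappa\,\xi\,\frac{dx}x .
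  \]
  Integrating the local expansions of $x^{-\kappa}d\chi$ term by term shows
  that $\xi$ has singularities of the same type as $\chi$ on $U(m)$, that
  it is holomorphic and zero at $0$, and that its eigencomponents at
  $\infty$ are $O(|x|^{-d_i/h})$. (There are no constants of integration at
  $0$ and $\infty$, where $\bW_m$ has no invariant vectors.) It follows
  that $\xi\,dx/x$ lies in $H^{1,0}(\bV_m)$. The displayed equation shows
  that this form is exact, so it vanishes by Lemma \ref{lem:hodge}. Thus
  $\xi=0$, and $\chi$ is a flat section of $\bV_m$, which must be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deform}]
  Let $m_0\in M^{\reg}$ satisfy $\Delta_j(m_0)=0$, and put $e=e_j$. We use
  the roots $u_0,\dots,u_n$ as coordinates, with $u_0(m_0)=0$. Let $D$ be a
  small disc around $0$, which contains $u_0$ for $m$ near $m_0$. The
  monodromy of $\bW_m$ along $\partial D$ has eigenvalues $\ee(-\kappa)$
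  and $\ee(1/e-\kappa)$, neither of which is $1$. Therefore
  \[
    H(\bW_m)=H^1(D;j_*\bW_m)\oplus H^1(\P^1\setminus D;j_*\bW_m).
  \]
  The second summand is constant near $m_0$, and the corresponding
  components $F_1,\dots,F_n$ of $\Pi$ are holomorphic across $u_0=0$. The
  first summand has dimension $1$, with coordinate given by integrating the
  normal component from $0$ to $u_0$. For $\Pi$, this integral has the form
  \[
    \int_0^{u_0}x^{-\kappa}(u_0-x)^{1/e-1}g(x,u_0,\dots,u_n)\,dx
    =u_0^{1/e-\kappa}F_0 ,
  \]
  where $g$ is a unit, and hence so is $F_0$. We can thus write this
  component as $s^{1/e-\kappa}$, with $s$ a local equation of the
  discriminant.

  Let $J$ be the Jacobian determinant of $\Pi$ with respect to
  $f_0,\dots,f_n$, and consider
  \[
    J\prod_j\Delta_j^{1+\kappa-1/e_j}.
  \]
  This function transforms by a character of $\pi_1(M^\circ)$. By the above
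  calculation, it is single-valued and holomorphic near a general point of
  each component of the discriminant. Since meridians generate
  $\pi_1(M^\circ)$, it is a holomorphic function on $M$. By
  \eqref{eq:homog} and \eqref{eq:jac}, it is homogeneous of degree
  \[
    -(n+1)\kappa h-\sum_id_i+\sum_j(1-1/e_j)\deg\Delta_j+\kappa\deg\Delta=0 .
  \]
  It is therefore constant, and it is nonzero by Lemma \ref{lem:torelli}.

  We conclude that $\Pi$ is a local biholomorphism on all of $M^\circ$, and
  that $s,F_1,\dots,F_n$ are coordinates at $m_0$. The values of $\Pi$ are
  positive on a dense set, and $\Pi$ is an open map, so all of its values
  are positive. Likewise, the limiting values at $s=0$ are nonnegative and
  fill an open subset of the second summand. That summand is an eigenspace
  of the local monodromy, so it is nondegenerate. It has dimension $n\ge2$,
  so it is not positive definite. Every null vector in it is therefore a
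  limit of negative vectors, and the limiting values must be positive.
\end{proof}

\begin{rem}
  The flat metric is recovered as $\kappa\to0$. Give $\sL^{-1}$ a
  $G$-invariant norm whose curvature is translation invariant; this induces
  a function $\|m\|$ on $M\setminus0$. The function $\log\|\gamma_m(x)\|$
  is subharmonic, with Riesz measure $\mu_m$ a fixed multiple of
  $|\omega_m|^2$, and it equals $h^{-1}\log|x|+\log\|p\|+o(1)$ at $\infty$.
  Thus $\mu_m$ has mass $1/h$, and $\int\log|x|\,d\mu_m=\log\|m\|-\log\|p\|$.
  If we normalize the Hermitian form so that
  $\langle\Pi,\Pi\rangle=h\int|x|^{-2\kappa}d\mu_m$, then
  \[
    \lim_{\kappa\to0}\frac{-1}{2\kappa h}\log\langle\Pi(m),\Pi(m)\rangle
    =\log\|m\|-\log\|p\|\qquad(m\in M^\circ\setminus\C p).
  \]
  In other words, the rescaled K\"ahler potentials of the hyperbolic
  metrics converge to a potential for the flat metric.
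\end{rem}

\section{Ball quotients}\label{sec:ball}

We now assume that $(\Gamma,\kappa)$ is one of the four pairs in Theorem
\ref{thm:ball}. All reflections have order $2$, and $\kappa<\kappa_0$ by
Table \ref{tab:balanced}. As in \cite{DM,CHL}, the point is to verify an
integrality condition along each stratum of the arrangement. Since the
monodromy group is discrete for arithmetic reasons, we can use Borel's
extension theorem in place of the completeness arguments of those papers.

\subsection{Periods along a stratum}

By a {\em period} we mean the composition of $\Pi$ with a linear functional
on $H$, pulled back to $\tilde T$. Let $Z\subset V$ be an intersection of
mirrors, of codimension $k$. Let $W$ be the finite group generated by the
reflections whose mirrors contain $Z$, and assume that $W$ acts irreducibly
on the normal space. Put
\[
  h_W=\frac2k\,\#\{\text{reflections in }W\},\qquad \epsilon=1-\kappa h_W .
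\]
The group $W$ lifts to $\tilde\Gamma$ as the stabilizer of a point of
$\tilde T$ over a general point of $Z$. Averaging a section of $\tilde T\to
V$ gives coordinates $a=(a_0,\dots,a_{n-k})$ and $b\in\C^k$ on $\tilde T$,
in which $W$ fixes $a$ and acts linearly on $b$, and $\tau_\sigma$ adds
$\sigma$ to $a_0$. We blow up $Z$ by writing $b=t\beta$, and work near a
general point of the exceptional divisor $t=0$.

\begin{lem}\label{lem:strata}
  There is a basis of periods consisting of $n+1-k$ holomorphic functions
  $F_i$ and $k$ functions $t^\epsilon g_l+F'_l\log t$. Here the $g_l$ are
  holomorphic, and the $F'_l$ are linear combinations of the $F_i$, which
  are zero unless $\epsilon\in\Z$. The $F_i$ do not all vanish at $t=0$. If
  $\epsilon\ne0$, then neither do the $g_l$, while if $\epsilon=0$, then
  some $F'_l$ is nonzero.
\end{lem}

\begin{proof}
  Since $\Pi$ is a local biholomorphism, the gradients $\xi=dF$ of the
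  periods, written in the coordinates $(a,b)$, are the solutions of a flat
  system $d\xi=\Omega\xi$ with $\Omega$ holomorphic off the mirrors. At a
  general point of a mirror $\alpha=0$, equation \eqref{eq:local} gives
  \[
    \Pi=(y^{1-2\kappa},F_1,\dots,F_n),
  \]
  where $y=\sqrt s$ is odd under the reflection and the $F_i$ are even. In
  the coordinates $(y,F_1,\dots,F_n)$, the Hessian of a period $F$ is the
  contraction of $dF$ with $-2\kappa\,(dy/y)^2\otimes y\partial_y$. By
  parity, $dy/y-d\alpha/\alpha$ is holomorphic and
  $y\partial_y=\alpha\partial_\alpha+O(\alpha^2)$, where $\partial_\alpha$
  is orthogonal to the mirror. Using Hartogs's theorem, we conclude that
  near a general point of $Z$,
  \[
    \Omega=-2\kappa\sum_\alpha\frac{d\alpha}\alpha\,\pi_\alpha+(\text{holomorphic}),
  \]
  where the sum is over the mirrors of $W$, and $\pi_\alpha$ is the
  orthogonal projection onto $d\alpha$.

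  After blowing up, $\Omega$ has a logarithmic pole along $t=0$, with
  residue $R=-2\kappa\sum_\alpha\pi_\alpha$. By Schur's lemma, $R$ acts as
  $0$ on the span of $da$ and as $\epsilon-1<0$ on the span of $db$. By the
  local theory of regular singularities (see, e.g., \cite{Deligne}), there
  is a fundamental matrix $Q\,t^Rt^N$. Here $Q$ is holomorphic and
  invertible, and commutes with $R$ along $t=0$. The constant matrix $N$
  maps the $(\epsilon-1)$-eigenspace to the $0$-eigenspace, kills the
  latter, and is zero unless $\epsilon\in\Z$.

  By \eqref{eq:homog}, a period is a fixed nonzero multiple of the
  $da_0$-component of its gradient. The columns of the fundamental matrix
  belonging to the eigenvalue $0$ thus give holomorphic periods, not all
  zero at $t=0$. In the other columns, the $da_0$-component of $Q$ is
  divisible by $t$, which gives periods of the second form. For such a
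  period $F$, belonging to an eigenvector $v$, we have
  \[
    t\partial_tF=t\,\langle\partial_bF,\beta\rangle
    =t^\epsilon\bigl(\langle Qv,\beta\rangle|_{t=0}+o(1)\bigr),
  \]
  and the leading coefficient is nonzero for some $v$. It equals $\epsilon
  g_l|_{t=0}$ if $\epsilon\ne0$, and $F'_l|_{t=0}$ if $\epsilon=0$.
\end{proof}

\begin{lem}\label{lem:schwarz}
  Suppose that $k=1$, or that $k=n$ and $\epsilon<0$. Then
  $|\epsilon|/|Z(W)|$ is the reciprocal of an integer, where $Z(W)$ is the
  center of $W$.
\end{lem}

\begin{proof}
  For $k=1$, the ratio is $1/2-\kappa\in\{1/4,1/3\}$. For $k=n$, we use the
  classification of finite reflection groups \cite{ST,LT}. In the cases
  $ST_{29}$ and $ST_{31}^*$, the group $W$ is defined over $\Q(\sqrt{-1})$,
  and by Corollary \ref{cor:wellgen} it is generated by four reflections of
  order $2$. In $ST_{33}$ and $ST_{34}$, the product of two reflections has
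  order at most $3$, so the same holds in $W$. The irreducible groups with
  these properties are listed in Table \ref{tab:local}, and the claim holds
  for each of them.
\end{proof}

\begin{table}[H]\begin{center}
  \begin{tabular}{|c|c|c|c|}
    \hline
    \multicolumn{4}{|c|}{$\kappa=1/4$}\\
    \hline
    $W$ & $h_W$ & $|Z(W)|$ & $-\epsilon/|Z(W)|$\\
    \hline
    $A_4$ & $5$ & $1$ & $1/4$\\
    $D_4$ & $6$ & $2$ & $1/4$\\
    $B_4$ & $8$ & $2$ & $1/2$\\
    $F_4$ & $12$ & $2$ & $1$\\
    $G(4,4,4)$ & $12$ & $4$ & $1/2$\\
    $ST_{29}$ & $20$ & $4$ & $1$\\
    \hline
  \end{tabular}
  \quad
  \begin{tabular}{|c|c|c|c|}
    \hline
    \multicolumn{4}{|c|}{$\kappa=1/6$}\\
    \hline
    $W$ & $h_W$ & $|Z(W)|$ & $-\epsilon/|Z(W)|$\\
    \hline
    $A_5$ & $6$ & $1$ & $0$\\
    $D_5$ & $8$ & $1$ & $1/3$\\
    $G(3,3,5)$ & $12$ & $1$ & $1$\\
    $ST_{33}$ & $18$ & $2$ & $1$\\
    \hline
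    $A_6$ & $7$ & $1$ & $1/6$\\
    $D_6$ & $10$ & $2$ & $1/3$\\
    $E_6$ & $12$ & $1$ & $1$\\
    $G(3,3,6)$ & $15$ & $3$ & $1/2$\\
    $ST_{34}$ & $42$ & $6$ & $1$\\
    \hline
  \end{tabular}
  \caption{Possible irreducible stabilizers of full rank.}\label{tab:local}
\end{center}\end{table}

\subsection{Extending the period map}

Let $\sO=\Z[\ee(\kappa)]$ be the ring of Gaussian or Eisenstein integers,
with field of fractions $K$. The linear part of $\Gamma$ is defined over
$K$, so the local systems $\bW_m$ have a common $\sO$-structure. It follows
that the monodromy preserves an $\sO$-lattice $H_\sO$ in $H$, on which a
positive multiple of the Hermitian form takes values in $K$. Thus
$\Gamma_\kappa$ is contained in the arithmetic lattice $\PU(H_\sO)$. By
Lemma \ref{lem:vk} and \eqref{eq:local}, it is generated by $n+1$
reflections with eigenvalue $\ee(1/2-\kappa)$.

Let $X^\bullet\subset X^\circ$ be the image of the set of points of $A$
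with trivial stabilizer. Its complement in $X^\circ$ has codimension at
least $2$. By \eqref{eq:homog}, $\P\Pi$ is a multivalued map on
$X^\bullet$, with monodromy group $\Gamma_\kappa$. Choose a neat normal
subgroup $\Gamma_0$ of finite index in $\PU(H_\sO)$, put
$\Gamma'=\Gamma_\kappa\cap\Gamma_0$, and let $X'\to X^\bullet$ be the
connected Galois cover with group $\Gamma_\kappa/\Gamma'$.

We use two results of Borel \cite{Borel} on the quotient of a ball by a
neat arithmetic group. Any holomorphic map to it from an algebraic variety
is algebraic, and any holomorphic map to it from the complement of the
coordinate hyperplanes in a polydisc extends to a map from the polydisc to
the Baily--Borel compactification. By the first result, $X'\to\B^n/\Gamma_0$
is a dominant morphism of smooth varieties, so the image $\Gamma'$ of
$\pi_1(X')$ has finite index in $\Gamma_0$. Hence $\Gamma_\kappa$ is an
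arithmetic lattice. Write $B'=\B^n/\Gamma'$ and $B=\B^n/\Gamma_\kappa$, and
let $\bar B'$ and $\bar B$ be their Baily--Borel compactifications, which
are obtained by adding finitely many points.

Let $\hat A$ be obtained from $A$ by blowing up the images of the subspaces
$Z$ with irreducible $W$, in order of increasing dimension. Locally this is
the wonderful model of a hyperplane arrangement \cite{DCP}. The preimage of
the mirrors is thus a normal crossing divisor, with components $E_Z$
indexed by those strata (including the mirrors themselves). Put $\hat
X=\hat A/G$, and let $\hat X'$ be the normalization of $\hat X$ in $X'$.
The map $X'\to B'$ extends to a morphism
\[
  P':\hat X'\to\bar B'.
\]
Indeed, on a coordinate polydisc in $\hat A$, the map to $B'$ becomes
single-valued after we extract roots of the coordinates, and it then
extends by Borel's second result. These ramified polydiscs admit finite
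maps onto open sets covering the normal variety $\hat X'$, so the Riemann
extension theorem applies.

\begin{prop}\label{prop:unram}
  If $E'\subset\hat X'$ is a prime divisor whose image under $P'$ is a
  divisor, then $P'$ is unramified at a general point of $E'$.
\end{prop}

\begin{proof}
  If $E'$ meets $X'$, this follows from Theorem \ref{thm:deform}.
  Otherwise, $E'$ lies over the image $E\subset\hat X$ of some $E_Z$. A
  general point of $E'$ maps into $B'$, so $P'$ lifts to $\B^n$ near that
  point, and the projective monodromy around $E$ has finite order. Thus
  there are no logarithms in Lemma \ref{lem:strata}, and in particular
  $\epsilon\neq0$.

  By the same lemma, the limit of $\P\Pi$ along $E_Z$ lies in a linear
  subspace of codimension $k$ if $\epsilon>0$, and of codimension $n+1-k$
  if $\epsilon<0$. Since $E'$ is not contracted, this codimension is $1$,
  and we are in one of the two cases of Lemma \ref{lem:schwarz}. In either
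  case, there is an affine chart in which
  \[
    \P\Pi=(t^{|\epsilon|}\psi_0,\psi_1,\dots,\psi_{n-1}),
  \]
  where the $\psi_i$ are holomorphic, $\psi_0$ is a unit, and
  $\psi_1,\dots,\psi_{n-1}$ restrict to local coordinates at a general
  point of $E_Z$.

  The inertia group $I\subset G$ of $E_Z$ contains $Z(W)$, so
  $|\epsilon|/|I|=1/l$ for an integer $l$. A local equation of $E$ vanishes
  to order $|I|$ along $E_Z$. The monodromy around $E$ fixes the limiting
  hyperplane pointwise and acts on its normal direction by $\ee(1/l)$, so
  it has order $l$. Since $\Gamma'$ is torsion free, $\hat X'\to\hat X$ has
  ramification index $l$ along $E'$. It follows that $t^{|\epsilon|}\psi_0$
  vanishes to order exactly $1$ along $E'$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
  Let $\hat X'\to Y\to\bar B'$ be the Stein factorization of $P'$. The
  first map is birational, and by Proposition \ref{prop:unram} the finite
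  map $Y\to\bar B'$ is unramified in codimension $1$. By purity of the
  branch locus, it restricts to a connected \'etale cover of the smooth
  variety $B'$. The surjection $\pi_1(X')\to\pi_1(B')=\Gamma'$ factors
  through this cover, so the cover has degree $1$. Thus $P'$ is birational.
  Dividing by $\Gamma_\kappa/\Gamma'$, we obtain a birational morphism
  $P:\hat X\to\bar B$.

  The fibers of $P$ are connected, since $\bar B$ is normal. Every point of
  $X^\circ$ maps into $B$ and is isolated in its fiber, by Theorem
  \ref{thm:deform}. Zariski's main theorem then shows that $P$ embeds
  $X^\circ$ as an open subset of $B$, whose complement in $\bar B$ is the
  union of the images of the $E_Z$. Since $X^\circ$ is affine, this
  complement has pure codimension $1$, so it is the union of the images of
  those $E_Z$ that are not contracted. We have seen that each of these is,
  near a general point, the image of a hyperplane. The preimage $\mathcal
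  A$ of $B\setminus P(X^\circ)$ in $\B^n$ is thus a closed analytic
  hypersurface whose components are hyperplanes, as required.
\end{proof}

\begin{rem}
  Lemma \ref{lem:strata} holds for any balanced group with reflections of
  order $2$ and any $0<\kappa<\kappa_0$. It therefore also gives the cone
  angles for the other values $\kappa=1/2-1/l$, where the monodromy need
  not be arithmetic. For $ST_{24}$, the angle along the exceptional divisor
  over the origin is $2\pi(3-7/l)$, which is not an integer submultiple of
  $2\pi$ for any integer $l\ge3$. For $ST_{29}$ and $l=3$, it is
  $2\pi\cdot7/12$. The group $ST_{12}^*$ studied in \cite{Deraux} has no
  fixed point on $A$, and so avoids this obstruction.
\end{rem}

\end{document}
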